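# Gauge Independent Graviton Corrections to Maxwell's Equations during Inflation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive a real, causal and gauge independent equation for the one graviton loop corrections to electrodynamics on de Sitter background. The source and the observer are carried by heavy particles in free fall, and the fields are referred to those particles. The equation holds for any conserved current specified in their frame. For a point charge we find the potential at all times and distances. Its flat space limit reproduces the S-matrix coefficient $6G/\pi r^2$, without the use of amplitudes or Donoghue identities. On de Sitter the electric field acquires a secular factor $1-\frac{16GH^2}{3\pi}\ln a$, both for static charges and for radiation. The sign is opposite to that found in the standard gauge.

## 1 Introduction

Maxwell's equations are useful because they give the fields at finite places and times. One would like to keep this feature when graviton loops are included, above all in cosmology, which offers no S-matrix to fall back on. The obvious candidate is

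$$\partial_\nu\big[\sqrt{-g}\,F^{\nu\mu}\big](x)+\int d^4x'\,[{}^\mu\Pi^\nu](x;x')A_\nu(x')=J^\mu(x). \tag{1}$$

The Schwinger-Keldysh formalism makes (1) real and causal. However, the graviton contribution to the vacuum polarization depends on the gauge, and even its sign can be changed at will [1].

Katuwal and Woodard [2] addressed this problem on flat space. Following Miao, Prokopec and Woodard [3], they added diagrams in which gravitons attach to the source and the observer. They reduced these to 2-point form with identities due to Donoghue [4], and checked the cancellation of two gauge parameters to first order. The coefficient they obtained is that of slow scattering between two charges of equal mass and charge. For general charges $Z_ie$ and masses $m_i$, the quantum part of the potential is [5, 6]

$$\delta V=\frac{G\alpha}{\pi r^3}\Big[6Z_1Z_2-\frac43\Big(Z_1^2\frac{m_2}{m_1}+Z_2^2\frac{m_1}{m_2}\Big)\Big]. \tag{2}$$

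Holstein and Ross [6] noted that the second term acts on neutral particles, so it is not a correction to the electromagnetic force. The coefficient belonging to linear electrodynamics is therefore $6$. The value $\frac{10}3=6-\frac83$ of [2] includes both terms.

The chief open problem left by [2] is the extension to de Sitter, with scale factor $a=-1/H\eta$. In the simplest gauge, gravitons multiply the Coulomb potential by [7]

$$1+\frac{2G}{3\pi a^2r^2}+\frac{2GH^2}{\pi}\ln(aHr). \tag{3}$$

The electric field of a photon acquires the same $\ln a$ [8, 9], and another family of gauges gives a different coefficient [10]. Glavan, Miao, Prokopec and Woodard have recently extended the diagrammatic procedure to the secular logarithms of a massless *scalar* on de Sitter, where further classes of diagrams are needed [11]. We know of no gauge independent result for electrodynamics on this background.

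The purpose of this paper is to supply one. We refer the fields to the worldlines of the source and observer from the start, so the extra diagrams never have to be drawn. Freely falling reference systems are an old idea [12, 13]. Fröb and Lima constructed the associated invariants on cosmological backgrounds [14]. Related invariants have been used on flat space for the Newtonian potential [15] and for geometric observables [16]. What is new here is the one loop Maxwell equation (20)–(21), its solutions (30) and (32), and its agreement with (2).

Section 2 defines the invariant fields and solves for the metric. Section 3 derives and renormalizes the effective field equation. Section 4 solves it and gives three checks. Section 5 contains our conclusions, and an appendix treats transverse fields on flat space. We set $\hbar=c=1$ and $\kappa^2=16\pi G$.

## 2 Putting the Source and the Observer in Free Fall

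This section sets up equations which involve only invariant quantities. We first describe the apparatus and rewrite Maxwell's equations in its frame. We then give the vacuum fluctuations and the response of the metric to electromagnetic stress.

### 2.1 Invariant Fields

Let the source and the observer be carried by heavy particles on comoving geodesics. Each particle has a label $X^i$ and a clock which reads $T$.

When the Lorentz force gives a particle momentum $p$, its velocity $p/m$ and its stress $p^2/m$ vanish for large $m$. The momentum itself remains, and it gravitates. We keep this recoil. We drop the field of the rest mass, which gives the classical $Gm$ corrections also omitted from (2). This limit is described by the Gaussian reference fluid of Kuchař and Torre [12], and we take it as the definition of the apparatus:

$$S=\int\! d^4x\sqrt{-g}\Big[\frac{R-2\Lambda}{16\pi G}-\frac14F^2-\frac\varrho2\big(\partial T\!\cdot\!\partial T+1\big)-\pi_i\,\partial T\!\cdot\!\partial X^i\Big]+\int\! d^4X\,J^\mu(X)A_\mu(X). \tag{4}$$

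The multipliers $\varrho$ and $\pi_i$ vanish on the background. The current $J^\mu$ is any conserved density prescribed in the $X$ coordinates. Writing $dT=a\,d\eta$, the multipliers force the metric in these coordinates to take the form

$$ds^2=a^2\big[-d\eta^2+\gamma_{ij}dX^idX^j\big],\qquad \gamma_{ij}=\delta_{ij}+\kappa h_{ij}. \tag{5}$$

The fields $T$ and $X^i$ are scalars. Hence $\gamma_{ij}$ and the components $F_{\mu\nu}(X)$ are unchanged by any diffeomorphism which vanishes in the far past. They are also measurable: $\int F_{i0}\,dX^i$ is $a$ times the voltage between two marked particles. Everything below follows from the Heisenberg equations for these invariants. No gauge fixing term is introduced, so there is no gauge parameter to expand in.

To see the connection with [2], write $g_{\mu\nu}=a^2(\eta_{\mu\nu}+\kappa\tilde h_{\mu\nu})$ in an arbitrary gauge. Then $X^\mu=x^\mu+\kappa\xi^\mu+\dots$, with

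$$\xi^0=-\frac1{2a}\int^\eta\! d\eta'\,a\,\tilde h_{00},\qquad \xi_i=\int^\eta\! d\eta'\,\big(\tilde h_{0i}+\partial_i\xi^0\big),\qquad h_{ij}=\tilde h_{ij}-2\partial_{(i}\xi_{j)}-2aH\xi^0\delta_{ij}. \tag{6}$$

A gauge transformation of $\tilde h_{\mu\nu}$ shifts $\xi^\mu$ by its parameter and leaves $h_{ij}$ alone. The time integrals attach gravitons to the worldlines of the source and observer, as the extra diagrams of [2] do.

### 2.2 The Metric as a Medium

In the geometry (5), Maxwell's equations are those of a medium [17]. Define $E_i=F_{i0}$ and $B^i=\frac12\epsilon^{ijk}F_{jk}$. Combine them with the displacement $\mathbf D$ and magnetic intensity $\mathbf H$ into $\mathcal F=\mathbf D+i\mathbf B$ and $\mathcal E=\mathbf E+i\mathbf H$. The exact equations are

$$i\partial_\eta\mathcal F=\nabla\times\mathcal E-i\mathbf J,\qquad \nabla\cdot\mathcal F=J^0, \tag{7}$$

$$\mathcal E_i=N_{ij}\mathcal F^j,\qquad N_{ij}=\frac{\gamma_{ij}}{\sqrt\gamma}=\delta_{ij}+\kappa\psi_{ij}+O(\kappa^2),\qquad \psi_{ij}=h_{ij}-\tfrac12\delta_{ij}h. \tag{8}$$

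Equations (7) are linear with constant coefficients, so expectation values obey them unchanged. All graviton effects are in $\langle N_{ij}\mathcal F^j\rangle$.

The scale factor must also be defined invariantly. We require $\langle\sqrt\gamma\rangle=1$ in the absence of sources, so that $a^3$ is the mean proper volume per unit label volume. This absorbs the graviton tadpole. Because (7) and (8) do not contain $a$, the order $G$ part of $a$ affects them only at order $G^2$.

### 2.3 Vacuum Fluctuations

Let $\Delta=\eta-\eta'$. For a graviton of wave vector $\mathbf k=k\mathbf n$ define

$$P_{ij}=\delta_{ij}-n_in_j,\qquad M_{ij}=\delta_{ij}-2n_in_j,\qquad \Pi_{ij,kl}=\tfrac12\big(P_{ik}P_{jl}+P_{il}P_{jk}-P_{ij}P_{kl}\big).$$

The free graviton $t_{ij}$ is transverse and traceless. In Bunch-Davies vacuum its symmetrized correlator is $2\,\Pi_{ij,kl}\,\mathrm{Re}\,U$, where

$$U(k;\eta,\eta')=\frac{H^2}{2k^3}\big(1+ik\Delta+k^2\eta\eta'\big)e^{-ik\Delta}. \tag{9}$$

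The familiar infrared divergence is removed by modifying the state below a comoving wave number $k_0$. We drop terms which vanish with $k_0$.

The other homogeneous solutions for $h_{ij}$ are polynomials in $\eta$. They describe initial displacements, velocities, masses and clock offsets of the particles, and we set them to zero. This is the usual neglect of the width of the source and observer wave packets.

The free photon $f$ obeys $i\partial_\eta f=\nabla\times f$. For wave vector $\mathbf p$, let $P^\lambda_{jl}$ project onto helicity $\lambda=\pm1$, on which the curl equals $\lambda p$. The symmetrized correlators are

$$\langle f_jf_l\rangle=0,\qquad \langle f_j(\eta)f^\dagger_l(\eta')\rangle=\sum_\lambda p\,P^\lambda_{jl}\,e^{-i\lambda p\Delta}. \tag{10}$$

### 2.4 The Response of the Metric

The stress tensor of the reference fluid has no $ij$ components in the $X$ coordinates. The $00$ and $0i$ Einstein equations therefore serve only to determine $\varrho$ and $\pi_i$. With $L\equiv\partial_\eta a^2\partial_\eta$, the linearized $ij$ equations are

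$$L(h_{ij}-\delta_{ij}h)+2a^2G^{(3)}_{ij}=\kappa\tau_{ij},\qquad \tau_{ij}=-S_{ij}+\tfrac12\delta_{ij}S_{kk},\qquad S_{ij}=D_iD_j+B_iB_j. \tag{11}$$

Decompose $h_{ij}=t_{ij}+v_{ij}+\phi P_{ij}+\chi n_in_j$, where $v_{ij}$ is the vector part. The linearized spatial Einstein tensor is $2G^{(3)}_{ij}=k^2(t_{ij}-\phi P_{ij})$. Writing $\tau_{nn}=n_in_j\tau_{ij}$ and $\tau_P=P_{ij}\tau_{ij}$, we have

$$(L+a^2k^2)t=\kappa\tau^{TT},\quad Lv=\kappa\tau^V,\quad -2L\phi=\kappa\tau_{nn},\quad -L(\phi+\chi)-a^2k^2\phi=\tfrac\kappa2\tau_P. \tag{12}$$

The retarded Green's function of $L+a^2k^2$ is $g=-2\,\mathrm{Im}\,U$ for $\Delta>0$. Its expansion $g=g_0-k^2g_1+O(k^4)$ supplies the kernels of $L^{-1}$ and $L^{-1}a^2L^{-1}$:

$$g_0=H^2\Big(\eta\eta'\Delta+\frac{\Delta^3}3\Big),\qquad g_1=H^2\Big(\frac{\eta\eta'\Delta^3}6+\frac{\Delta^5}{30}\Big). \tag{13}$$

With time integrals understood, the scalar equations give

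$$\phi=-\tfrac\kappa2g_0\tau_{nn},\qquad \chi=\tfrac\kappa2\big[g_0(\tau_{nn}-\tau_P)+k^2g_1\tau_{nn}\big].$$

Now use $\psi_{ij}=t_{ij}+v_{ij}-\frac12\chi M_{ij}-\phi\, n_in_j$, along with $\tau_{nn}=\frac12M_{ij}S_{ij}$ and $\tau_P=S_{nn}$. The result is $\psi_{ij}=-\kappa\int^\eta d\eta'\,\mathcal R_{ij,kl}S_{kl}$, where

$$\mathcal R_{ij,kl}=(g-g_0)\Pi_{ij,kl}+g_0\Big[\delta_{i(k}\delta_{l)j}-\frac38\delta_{ij}\delta_{kl}\Big]+\frac{k^2g_1}8M_{ij}M_{kl}. \tag{14}$$

This response is causal. To see why, write its first and last terms as

$$(g-g_0+k^2g_1)\,\Pi-k^2g_1\big(\Pi-\tfrac18MM\big).$$

The first bracket is $k^4$ times an entire function of $k^2$, and $k^4\Pi$ is a polynomial in $\mathbf k$. The terms with four factors of $\mathbf n$ cancel in $\Pi-\frac18MM$, so $k^2$ times it is also a polynomial. Hence $\mathcal R$ is entire in $\mathbf k$, of exponential type $\Delta$. By the Paley-Wiener-Schwartz theorem it vanishes outside the past light cone.

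## 3 The Effective Field Equation

Here we compute $\bar{\mathcal E}=\langle N\mathcal F\rangle$ to order $\kappa^2$ and to first order in the mean field $\bar{\mathcal F}$. The operators $N$ and $\mathcal F$ commute at equal times, so their product may be symmetrized. Three contributions arise. We sum them and then renormalize.

### 3.1 The Three Contributions

**Coincident gravitons.** Write $\gamma=e^{\kappa Y}$, so that $N=\exp[\kappa(Y-\frac12\mathrm{tr}\,Y)]$. In vacuum $Y=t+O(\kappa)$. The condition $\langle\sqrt\gamma\rangle=1$ and isotropy then give $\langle Y_{ij}\rangle=0$ at this order, which leaves

$$\langle N_{ij}\rangle=\delta_{ij}\Big[1+\frac{\kappa^2}6\langle t_{kl}t_{kl}\rangle\Big],\qquad \langle t_{kl}t_{kl}\rangle=\frac{H^2}{\pi^2}\int_{k_0}\frac{dk}k\,(1+k^2\eta^2). \tag{15}$$

A cutoff at fixed physical scale turns the integral into $\ln(\mu a/k_0)$ plus a constant, where $\mu$ is the renormalization scale.

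**A vacuum graviton scatters the mean field.** With $C\equiv\nabla\times$, equations (7) and (8) give

$$\delta\mathcal F=-i\kappa\int^\eta\! d\eta'\,e^{-iC\Delta}\,C\,(t\bar{\mathcal F})(\eta'). \tag{16}$$

This contributes $\kappa\langle t_{ij}\,\delta\mathcal F^j\rangle$. The kernel is $Ce^{-iC\Delta}=C\cos p\Delta-iC^2\sin(p\Delta)/p$. It is entire in $\mathbf p$ and of type $\Delta$, so it is also causal.

**A vacuum photon and the mean field disturb the metric.** The part of $S_{kl}$ linear in $\bar{\mathcal F}$ is $\bar{\mathcal F}_{(k}f^\dagger_{l)}+\bar{\mathcal F}^*_{(k}f_{l)}$. Through (14) it generates a $\psi_{ij}$ which contributes $\kappa\langle\psi_{ij}f^j\rangle$. By (10), only the first term survives.

For a mean field of wave vector $\mathbf q=\mathbf k+\mathbf p$, the last two contributions add to

$$\kappa^2\!\int^\eta\! d\eta'\!\int\!\frac{d^3p}{(2\pi)^3}\sum_\lambda p\,e^{-i\lambda p\Delta}P^\lambda_{jl}\Big[-2i\lambda\,\Pi_{ij,kl}\,\mathrm{Re}\,U-\mathcal R_{ij,kl}\Big]\bar{\mathcal F}_k(\eta',\mathbf q). \tag{17}$$

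### 3.2 Sum Total

Rotation invariance makes (17) diagonal in the helicity $\sigma=0,\pm1$ of $\bar{\mathcal F}$ about $\mathbf q$. Let $\alpha$ be the angle between $\mathbf k$ and $\mathbf q$, and $\beta$ the angle between $\mathbf p$ and $\mathbf q$. Set $c=\cos(\alpha+\beta)$.

If $e$ is the polarization of the mean field, the projector about an axis at angle $\theta$ from $\mathbf q$ has matrix element $e^\dagger P^\lambda e=w^\sigma_\lambda(\theta)$, where

$$w^0_\lambda(\theta)=\tfrac12\sin^2\theta,\qquad w^{\pm1}_\lambda(\theta)=\tfrac14(1\pm\lambda\cos\theta)^2. \tag{18}$$

The tensor contractions follow from three facts:

- The graviton projector is $\Pi_{ij,kl}=\sum_{\rho=\pm1} P^\rho_{ik}(\mathbf n)P^\rho_{jl}(\mathbf n)$.
- Transposing a projector reverses its helicity.
- $MP^\lambda M$ is the projector $P^\lambda$ about the axis at angle $2\alpha+\beta$.

Contracting with $e_i^*e_kP^\lambda_{jl}$ then gives three weights:

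$$\begin{aligned}W_1&=\tfrac14\textstyle\sum_{\rho}w^\sigma_\rho(\alpha)\,(1-\rho\lambda c)^2,\\ W_2&=\tfrac12+\tfrac12w^\sigma_{-\lambda}(\beta)-\tfrac38w^\sigma_\lambda(\beta)-W_1,\\ W_3&=w^\sigma_\lambda(2\alpha+\beta).\end{aligned} \tag{19}$$

The term $g\Pi$ in $\mathcal R$ combines with $\mathrm{Re}\,U$ to give $U$ for $\lambda=+1$ and $U^*$ for $\lambda=-1$. The effective field equation therefore consists of the classical equations (7) for the mean fields, together with

$$\boxed{\;\bar{\mathcal E}_\sigma(\eta,\mathbf q)=\Big[1+\frac{8GH^2}{3\pi}\ln\frac{\mu a}{k_0}\Big]\bar{\mathcal F}_\sigma(\eta,\mathbf q)+16\pi G\int_{-\infty}^\eta\! d\eta'\,K_\sigma(q;\eta,\eta')\,\bar{\mathcal F}_\sigma(\eta',\mathbf q)\;} \tag{20}$$

$$K_\sigma=-\sum_\lambda\int\!\frac{d^3p}{(2\pi)^3}\,p\,e^{-i\lambda p\Delta}\Big\{\frac{i\lambda H^2W_1}{k^3}\big(1+i\lambda k\Delta+k^2\eta\eta'\big)e^{-i\lambda k\Delta}+g_0W_2+\frac{k^2g_1}8W_3\Big\}. \tag{21}$$

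The real and imaginary parts of (20), in position space, are real equations for $\mathbf E$ and $\mathbf H$. The equation is causal because each term of (17) contains one causal kernel. The $W_1$ term describes dynamical gravitons. The other two describe the constrained part of the metric, including the field of the recoiling apparatus.

### 3.3 Renormalization

Each term in (21) is a one dimensional Fourier integral over a frequency $\nu=k+p$ or $\nu=p$. For $\nu>q$ its integrand has a convergent Laurent expansion in $q/\nu$. Hence $K_\sigma$, understood as an Abel limit, is smooth for $\Delta>0$. Its singularities at $\Delta=0$ come from large loop momenta, where the integrand can be Taylor expanded in $\mathbf q$. They are therefore polynomial in $\mathbf q$.

The leading singularities follow from setting $q=0$. Then $k=p$, and the angular averages of $\sum_\lambda W_1$, $\sum_\lambda W_2$ and $\sum_\lambda W_3$ are $\frac23$, $\frac5{12}$ and $\frac23$. Using $\int_0^\infty dp\,p^ne^{-ip\Delta}=n!/(i\Delta)^{n+1}$, the three terms give

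$$K_\sigma\Big|_{q=0}=\frac{H^2}{2\pi^2}\Big[\Big(\frac16-\frac52+\frac53\Big)\frac{\eta\eta'}{\Delta^3}+\Big(-\frac12-\frac56+\frac13\Big)\frac1\Delta\Big].$$

For general $q$ it follows that

$$K_\sigma=H^2\eta\eta'\Big[-\frac1{3\pi^2\Delta^3}+\frac{b_1\sigma q}{\Delta^2}+\frac{b_{2}q^2}\Delta\Big]-\frac{H^2}{2\pi^2\Delta}+O(\ln\Delta), \tag{22}$$

where the numbers $b_1$ and $b_2$ (the latter depending on $|\sigma|$) will not be needed.

We define (20) by stopping the integral at a fixed proper time separation, $\Delta=\delta/a$. We drop inverse powers of $\delta$ and replace $1/\delta$ by $\mu$ in logarithms. All of these subtractions are local.

Any other scheme which respects translations, rotations, parity and the de Sitter dilatation can only add the following terms to $\bar{\mathcal E}$, with constant $z_i$:

$$G\Big[\frac{z_1\partial_\eta^2+iz_2C\partial_\eta+z_3C^2+z_4\nabla\nabla\cdot}{a^2}+\frac{H(z_5\partial_\eta+iz_6C)}a+z_7H^2\Big]\bar{\mathcal F}. \tag{23}$$

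The effective theory does not predict the $z_i$. None of the coefficients derived below depends on them.

## 4 Solving the Equation

We begin with a point charge, for which the solution can be found at all times. We then obtain the late time behavior for general sources. The section ends with three checks.

### 4.1 A Point Charge

Build up a charge $Q$ at the origin by means of a slow radial current:

$$\bar{\mathcal F}=e^{\varepsilon\eta}\,\frac{Q\,\mathbf X}{4\pi r^3},\qquad \mathbf J=-\partial_\eta\bar{\mathcal F},\qquad r=|\mathbf X|.$$

This field is longitudinal, so (20) gives $\bar{\mathcal E}=-\nabla\Phi$ and equations (7) hold with no correction to $\bar{\mathcal F}$. We drop terms which vanish with $\varepsilon$.

For $\sigma=0$ the weights do not depend on $\lambda$. Their sums over $\lambda$ are

$$\bar W_1=\tfrac12\sin^2\!\alpha\,(1+c^2),\qquad \bar W_2=1+\tfrac18\sin^2\!\beta-\bar W_1,\qquad \bar W_3=\sin^2\!\beta\,\frac{(q^2-p^2)^2}{k^4}. \tag{24}$$

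Here we used the law of sines, $\sin\alpha/p=\sin\beta/k=\sin(\alpha+\beta)/q$.

For $p\gg\varepsilon$ the time integrals are

$$\int_0^\infty\! d\Delta\;\mathrm{Im}\big[(1+ik\Delta+k^2\eta\eta')e^{-i(k+p)\Delta}\big]=-\frac{k^2\eta^2}{k+p}-\frac{2k+p}{(k+p)^2},$$

$$\int_0^\infty\! d\Delta\,g_0\cos p\Delta=H^2\Big(-\frac{\eta^2}{p^2}+\frac2{p^4}\Big),\qquad \int_0^\infty\! d\Delta\,g_1\cos p\Delta=H^2\Big(\frac{\eta^2}{p^4}-\frac4{p^6}\Big).$$

Hence $\int d\eta'K_0=I_{\rm flat}/a^2+H^2I_{\rm dS}$, with

$$I_{\rm flat}=\int\!\frac{d^3p}{(2\pi)^3}\Big[-\frac{p\,\bar W_1}{k(k+p)}+\frac{\bar W_2}p-\frac{k^2\bar W_3}{8p^3}\Big], \tag{25}$$

$$I_{\rm dS}=\int\!\frac{d^3p}{(2\pi)^3}\Big[-\frac{p(2k+p)\bar W_1}{k^3(k+p)^2}-\frac{2\bar W_2}{p^3}+\frac{k^2\bar W_3}{2p^5}\Big]. \tag{26}$$

The integrands are homogeneous in $k$, $p$ and $q$. Up to a polynomial in $\mathbf q$, each integral is therefore fixed by its logarithmic divergences. These occur in the ultraviolet (cut off at $\mu a$), at $k\to0$ (cut off at $k_0$) and at $p\to0$ (cut off at $\varepsilon$).

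The details of the cutoffs change only the polynomial. Its $q^2$ term, which includes the inverse powers of $\varepsilon$, contributes to $\Phi$ only at $r=0$. Its constant term is independent of time by dilatation invariance, and we absorb it into $\mu$. There is no term linear in $q$, because the odd terms in the expansions below average to zero over angles.

The expansions we need are

$$(1+c^2)\frac p{k+p}=1-\frac y2\cos\alpha-\frac{y^2}4+\dots,\qquad y=\frac qk,$$

$$\bar W_2=1-\tfrac78\sin^2\!\beta-2y\sin^2\!\beta\cos\beta+y^2\sin^2\!\beta\,\big(1-4\cos^2\!\beta+\tfrac12\sin^2\!\beta\big)+\dots,\qquad y=\frac qp, \tag{27}$$

$$k^2\bar W_3=\max(p,q)^2\sin^2\!\beta\,\big[1+2y\cos\beta+y^2(4\cos^2\!\beta-3)+\dots\big],\qquad y=\frac{\min(p,q)}{\max(p,q)}.$$

In the $\bar W_1$ terms we integrate over $\mathbf k$ instead of $\mathbf p$, which does not affect logarithms. As $k\to0$ we have $\bar W_1\to\frac12\sin^2\!\alpha\,(1+\cos^2\!\alpha)$. As $p\to0$ we have $\bar W_2=1+\frac18\sin^2\!\beta+O(p^2)$. The angular averages of $\sin^2$, $\sin^2\cos^2$ and $\sin^4$ are $\frac23$, $\frac2{15}$ and $\frac8{15}$. Table 1 gives the results.

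| Term | $I_{\rm flat}$: $\ln\frac{\mu a}q$ | $I_{\rm flat}$: $\ln\frac q\varepsilon$ | $I_{\rm dS}$: $\ln\frac{\mu a}q$ | $I_{\rm dS}$: $\ln\frac q{k_0}$ | $I_{\rm dS}$: $\ln\frac q\varepsilon$ |
|---|---|---|---|---|---|
| $W_1$ | $+\frac1{12}$ | $0$ | $-\frac12$ | $-\frac25$ | $0$ |
| $W_2$ | $+\frac25$ | $0$ | $-\frac56$ | $0$ | $-\frac{13}6$ |
| $W_3$ | $+\frac{11}{60}$ | $-\frac1{12}$ | $+\frac13$ | $0$ | $-\frac{11}{15}$ |
| Coincident gravitons | $0$ | $0$ | $+\frac13$ | $+\frac13$ | $0$ |
| **Total** | $+\frac23$ | $-\frac1{12}$ | $-\frac23$ | $-\frac1{15}$ | $-\frac{29}{10}$ |

*Table 1: Coefficients of the logarithms, in units of $q^2/2\pi^2$ for $I_{\rm flat}$ and $1/2\pi^2$ for $I_{\rm dS}$. The fourth row is the local term of (20) in the same units.*

Since $\kappa^2/2\pi^2=8G/\pi$, the potential is, up to contact terms,

$$\Phi(\eta,q)=\frac Q{q^2}\Big\{1-\frac{6G}\pi\frac{q^2}{a^2}\ln q-\frac{8GH^2}\pi\Big[\frac23\ln\frac{\mu a}q+\frac1{15}\ln\frac q{k_0}+\frac{29}{10}\ln\frac q\varepsilon\Big]\Big\}. \tag{28}$$

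For $r>0$ the Fourier transforms are

$$\ln q\to-\frac1{4\pi r^3},\qquad \frac{\ln q}{q^2}\to-\frac{\ln r+\gamma_E}{4\pi r}. \tag{29}$$

We conclude that

$$\boxed{\;\Phi=\frac Q{4\pi r}\Big\{1+\frac{6G}{\pi a^2r^2}-\frac{16GH^2}{3\pi}\ln(\mu ar)+\frac{8GH^2}{15\pi}\ln(k_0r)+\frac{116GH^2}{5\pi}\ln(\varepsilon r)+O(G^2)\Big\}\;} \tag{30}$$

The last two logarithms do not depend on time. They record how the experiment was prepared: one comes from the longest gravitons in the state, and the other from recoil while the charge was being built up. The time dependence is free of $\mu$, $k_0$ and $\varepsilon$:

$$\frac{\partial\ln\Phi}{\partial\ln a}=-\frac{12G}{\pi a^2r^2}-\frac{16GH^2}{3\pi}+O(G^2). \tag{31}$$

### 4.2 General Sources at Late Times

Now take any conserved current which vanishes before some initial time and is smooth in $\eta$ up to $\eta=0$. This includes an antenna which emits photons and is then turned off. At fixed $\mathbf q\neq0$ the classical field is smooth up to $\eta=0$. We insert it in (20) and use (22).

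- The term $-H^2/2\pi^2\Delta$, integrated from $\Delta=1/\mu a$, gives $-\frac{H^2}{2\pi^2}\ln(a)\,\bar{\mathcal F}_\sigma$ plus a bounded term.
- The square bracket in (22) carries the factor $\eta\eta'=\eta(\eta-\Delta)$. Its renormalized integral is $O(\eta\ln|\eta|)$, which vanishes at late times.
- The integrable remainder of (22) and the local terms (23) give bounded contributions.

Adding the first term of (20), the coefficient of $\ln a$ is $\frac{8GH^2}{\pi}(\frac13-1)$.

The correction to $\bar{\mathcal F}$ itself obeys

$$(\partial_\eta+i\sigma q)\bar{\mathcal F}^{(1)}_\sigma=-i\sigma q\,(\bar{\mathcal E}-\bar{\mathcal F})^{(1)}_\sigma.$$

The right hand side is $O(\ln|\eta|)$, which is integrable, so $\bar{\mathcal F}^{(1)}$ stays bounded. Up to order $G$ terms which remain bounded as $a\to\infty$, we therefore have

$$\boxed{\;\mathbf D=\mathbf D_{\rm cl},\quad \mathbf B=\mathbf B_{\rm cl},\quad \mathbf E=\Big[1-\frac{16GH^2}{3\pi}\ln a\Big]\mathbf E_{\rm cl},\quad \mathbf H=\Big[1-\frac{16GH^2}{3\pi}\ln a\Big]\mathbf H_{\rm cl}\;} \tag{32}$$

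The coefficient is the same for every helicity, wave number and source. It agrees with (30), where the momentum and time integrals were done in the opposite order.

### 4.3 Correspondence Limits

**The S-matrix.** Setting $H=0$ and $a=1$ in (30) gives

$$\Phi=\frac Q{4\pi r}\Big[1+\frac{6G}{\pi r^2}\Big].$$

This is exactly the $Z_1Z_2$ term of (2). In [2] the same number is the sum of six classes of diagrams, before the graviton exchange diagrams are added. Here it arises as $8\times(\frac1{12}+\frac25+\frac{11}{60}+\frac1{12})$, which tests all three terms of the kernel.

**Long gravitons.** A graviton with $k\ll q$ acts as a constant metric $\gamma=e^{\kappa t}$, in which $\Phi=Q/4\pi\sqrt{\gamma_{ij}X^iX^j}$. Expanding and averaging over orientations multiplies $\Phi$ by

$$1+\kappa^2\langle t_{kl}t_{kl}\rangle\Big(-\frac1{12}+\frac1{20}\Big)=1-\frac{8GH^2}{15\pi}\ln\frac q{k_0}.$$

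This is the $k_0$ dependence of (28).

**Free photons on flat space.** Lorentz invariance forbids any change in the dispersion relation of a massless photon, whatever apparatus is used to measure it. The logarithmic divergence of the transverse kernel must therefore vanish at $\omega=\sigma q$. The appendix shows that it is proportional to $\omega(\omega-\sigma q)$.

The appendix also gives the flat space vector potential of a steady current, measured outside the current:

$$\mathbf A(\mathbf X)=\int d^3X'\,\frac{\mathbf J(\mathbf X')}{4\pi s}\Big[1-\frac{2G}{3\pi s^2}\Big],\qquad s=|\mathbf X-\mathbf X'|. \tag{33}$$

A Lorentz invariant vacuum polarization, such as that of [2], would give the same coefficient for $\mathbf A$ as for $\Phi$. For the apparatus (4) the coefficients are $-\frac23$ and $+6$. The rest frame of the source and observer thus survives in the effective equation, and matching to the Coulomb potential does not determine the rest of electrodynamics.

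## 5 Conclusions

Our main result is the one loop Maxwell equation (20)–(21) on de Sitter background. It is real and causal, and it involves only invariant fields. It goes beyond [2] in three ways. It applies during inflation, it needs no expansion in gauge parameters, and it is derived for time dependent currents rather than matched to a static potential. On flat space it reproduces the electromagnetic term of the known potential (2).

The secular logarithm found in gauge fixed computations has an invariant counterpart, but its coefficient is $-\frac{16}3GH^2/\pi$, where (3) has $+2GH^2/\pi$. Electric and magnetic fluxes through comoving surfaces receive no secular correction. The voltage between comoving particles falls slightly faster than the inverse cube root of their mean volume.

Three limitations should be stated.

1. Independence of the gauge does not mean independence of the apparatus. Our currents are prescribed in the frame of freely falling particles, and a rigid conductor would define a different experiment.
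2. We have not shown that (20) coincides on de Sitter with what the diagrammatic procedure of [11] would give for photons. That computation has not been done, and (32) provides a number with which to compare it.
3. The result is perturbative and fails when $GH^2\ln a$ becomes of order one. We have not attempted a resummation.

The derivation used the background only through the mode function (9) and the first two Taylor coefficients of its Green's function. This suggests applying it to a general expansion history, where fluctuations of the inflaton would also have to be included.

## Appendix: Transverse Fields on Flat Space

For $H\to0$ and $\bar{\mathcal F}\propto e^{-i\omega\eta}$, the time integral of (21) is

$$\tilde K_\sigma=\sum_\lambda\int\!\frac{d^3p}{(2\pi)^3}\,p\Big[-\frac{W_1}{k(k+p-\lambda\omega)}+\frac{W_2}{(p-\lambda\omega)^2}-\frac{k^2W_3}{8(p-\lambda\omega)^4}\Big], \tag{34}$$

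with $\omega$ in the upper half plane. For $\sigma=+1$ the weights (19) are

$$W_1=\tfrac18\big[(1+\cos^2\!\alpha)(1+c^2)-4\lambda c\cos\alpha\big],$$

$$W_2=\tfrac12+\tfrac1{32}(1+\cos^2\!\beta)-\tfrac7{16}\lambda\cos\beta-W_1,\qquad W_3=\tfrac14\big[1+\lambda\cos(2\alpha+\beta)\big]^2.$$

We expand (34) at large loop momentum using the first and third lines of (27), together with

$$\sin^2\!\alpha=\sin^2\!\beta\,\big[1+2y\cos\beta+y^2(4\cos^2\!\beta-1)+\dots\big],\qquad 1+c^2=2-y^2\sin^2\!\beta+\dots,$$

$$c\cos\alpha=\cos\beta-y\sin^2\!\beta+\dots,\qquad k^2\cos(2\alpha+\beta)=(p^2+q^2)\cos\beta-2pq,$$

where $y=q/p$. Table 2 lists the logarithmic divergences.

| Term | $\omega^2$ | $\omega q$ | $q^2$ |
|---|---|---|---|
| $W_1$ | $-\frac1{12}$ | $0$ | $+\frac1{12}$ |
| $W_2$ | $+\frac54$ | $-\frac43$ | $+\frac2{15}$ |
| $W_3$ | $-\frac56$ | $+1$ | $-\frac{13}{60}$ |
| **Total** | $+\frac13$ | $-\frac13$ | $0$ |

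*Table 2: Coefficients of $\ln(\mu)/2\pi^2$ in $\tilde K_{+1}$.*

The total is $\frac13\omega(\omega-q)$, which vanishes for a free photon. Reversing the helicity sends $\omega q$ to $-\omega q$.

For a steady current we take $\omega=i\varepsilon$, and Table 2 shows that there is no ultraviolet logarithm. At $p\to0$ we have $\sum_\lambda W_3\to1-\frac12\sin^2\!\beta$, whose average is $\frac23$. This gives

$$\tilde K_{\pm1}=-\frac{q^2}{24\pi^2}\ln\frac q\varepsilon+\text{polynomial},\qquad \mathbf H=\Big[1-\frac{2G}{3\pi}q^2\ln q\Big]\mathbf B,$$

up to contact terms. Solving $\nabla\times\mathbf H=\mathbf J$ and using (29) gives (33).
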